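\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\TExt}{\widehat{\operatorname{Ext}}{}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Po}{\operatorname{P}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ee}{\textup{\textbf{(ee)}}}
\newcommand{\bd}{\boldsymbol}
\newcommand{\xra}{\xrightarrow}
\newcommand{\tr}{^{\mathsf T}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TheoremJS}{Theorem JS}
\newtheorem*{TheoremA}{Theorem A}
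\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}
\title[Asymmetry in codimension five]
{Asymmetric complete resolutions in codimension five\\
and over generic Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is a Gorenstein local ring of codimension $e$ and residue field $k$ having a module with constant Betti numbers and exponentially growing Bass numbers if and only if $e\ge5$ and $k$ is not algebraic over a finite field. This settles the case $e=5$, left open by Jorgensen and \c Sega. Our rings also violate symmetry in the vanishing of Ext, and the smallest has length $12$, the least possible. Among generic graded Artinian Gorenstein algebras, both asymmetries occur exactly in socle degree $3$ and codimension at least $5$.
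\end{abstract}

\maketitle

\section*{Introduction}

In this paper $(R,\fm,k)$ is a commutative Noetherian local ring and modules are finitely generated. We set $\codim R=\rank_k\fm/\fm^2-\dim R$ and $M^*=\Hom_R(M,R)$. The Betti and Bass numbers of $M$ are
$$
\beta_i^R(M)=\rank_k\Ext^i_R(M,k)\quad\text{and}\quad
\mu^i_R(M)=\rank_k\Ext^i_R(k,M)\,.
$$

Over a complete intersection, the two arguments of Ext can be exchanged without changing its asymptotic behavior. In particular, Avramov and Buchweitz \cite{AB} prove that these two sequences grow like polynomials of one and the same degree, and that the ring has the following property:
$$
\ee\qquad
\text{$\Ext^i_R(M,N)=0$ for $i\gg0$ implies $\Ext^i_R(N,M)=0$ for $i\gg0$.}
$$
Jorgensen and \c Sega \cite{JS2} found that neither fact extends to Gorenstein rings. As they do, we say that a sequence has {\it exponential growth} if its $i$th term eventually lies between $\gamma^i$ and $\delta^i$ for some $\delta\ge\gamma>1$.

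\begin{TheoremJS}
If $k$ is not algebraic over a finite field, then some Gorenstein $k$-algebra with Hilbert series $1+6t+6t^2+t^3$ fails \ee\ and has a module whose Betti sequence is constant and whose Bass sequence has exponential growth.
\end{TheoremJS}

Neither phenomenon occurs in codimension at most $4$, by \cite{S} and \cite{JS2}. The case of codimension $5$ is left open in \cite{JS2}, and we know of no later work that settles it. Our first result determines all the codimensions and all the residue fields for which such an example exists.

\begin{TheoremA}
For a field $k$ and an integer $e\ge0$ the following are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item Some Gorenstein local ring of codimension $e$ and residue field $k$ has a module with bounded Betti sequence and unbounded Bass sequence.
\item One has $e\ge5$, and $k$ is not algebraic over a finite field.
\item There are a standard graded Gorenstein $k$-algebra $R$ with Hilbert series $1+et+et^2+t^3$, an $R$-module $M$, and an $R$-module $N$ of length $2$, such that for all $i>0$ one has
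\begin{align*}
\beta_i^R(M)&=2\,,& \mu^i_R(M)&\ge2^{i+1}\,,\\
\Ext^i_R(M,N)&=0\,,& \rank_k\Ext^i_R(N,M)&\ge2^i\,.
\end{align*}
\end{enumerate}
\end{TheoremA}

Passing from $M$ to $M^*$ interchanges the Betti and the Bass numbers. For $e=5$ the ring in (iii) can be taken to be $k[a,b,x,y,w]$ modulo the quadrics
$$
x^2,\ \ w^2,\ \ ay,\ \ bx,\ \ a^2-b^2,\ \ b^2-yw,\ \ ab-xw,\ \ ax-by,\ \ aw-y^2,\ \ bw-xy\,.
$$

This ring and those of \cite{JS2} have very special equations. Our second result shows that their behavior is nevertheless typical. We call a standard graded Artinian Gorenstein algebra {\it generic} if the coefficients of its Macaulay dual form are algebraically independent over the prime field; see \ref{dual}. Over $\mathbb C$ this excludes only countably many hypersurfaces in the space of forms.

\begin{TheoremB}
Let $R$ be a generic Gorenstein algebra of codimension $e$ and socle degree $s\ge2$ over an algebraically closed field.
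\begin{enumerate}[\quad\rm(1)]
\item If $s=3$ and $e\ge5$, then $R$ has modules $M$, $N$ as in Theorem {\rm A(iii)}.
\item In all other cases $R$ satisfies \ee, and the Betti and Bass sequences of each module either both have exponential growth, or both have polynomial growth of the same degree.
\end{enumerate}
\end{TheoremB}

We now place these statements in the context of earlier work.

\subsection*{The size of a counterexample}
For $e=5$ the ring in Theorem A has length $12$ and $\fm^4=0$. Gorenstein rings with $\fm^3=0$ satisfy \ee\ by \cite{HJ}, and a theorem of Lyle and Monta\~no \cite{LM} implies that those of multiplicity at most $11$ do as well. The ring is thus a counterexample to \ee\ of least codimension, least socle degree, and least length, all at once.

Gorenstein rings with Hilbert series $1+5t+5t^2+t^3$ were known to carry non-periodic modules with constant Betti numbers \cite{GP}, and to fail the AB property of Huneke and Jorgensen \cite{JS1}. Since AB rings satisfy \ee, see \cite{HJ}, the failure of \ee\ is the stronger conclusion.

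\subsection*{Generic algebras}
Generic Gorenstein algebras are well behaved in several respects. Those of socle degree $3$ and codimension at least $3$ are Koszul, by Conca, Rossi and Valla \cite{CRV}. In every socle degree, the Poincar\'e series of all modules are rational with a common denominator, by Henriques and \c Sega \cite{HS} and Rossi and \c Sega \cite{RS}. Theorem B shows that for $s=3$ and $e\ge5$ they nonetheless fail \ee, and hence are not AB.

\medskip

Section 1 collects the situations in which symmetry holds. In Section 2 we construct the rings of Theorem A and their asymmetric resolutions, and in Section 3 we treat the vanishing of Ext. The general plan, namely a sequence of $2\times2$ matrices of linear forms that degenerates at one place and is tested against a module of length $2$, comes from \cite{JS2}. The matrices are new, and exponential growth is proved by a different method. In Section 4 we deform the examples to generic algebras. The calculations with the multiplication table are carried out in Appendix A.

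\section{Rings with symmetric behavior}

This section supplies the implication (i)$\Rightarrow$(ii) of Theorem A, part (2) of Theorem B, and the minimality of length $12$.

\begin{chunk}
\label{matlis}
Let $R$ be Artinian and Gorenstein. Then $(-)^*$ is Matlis duality, so
$$
\Ext^i_R(N,M)\cong\Tor_i^R(M^*,N)^*\cong\Ext^i_R(M^*,N^*)
\quad\text{and}\quad \mu^i_R(M)=\beta_i^R(M^*)\,.
$$
Splicing a free resolution of $M$ with the dual of one of $M^*$ gives a {\it complete resolution} $\bd C$ of $M$. The cohomology of $\Hom_R(\bd C,N)$ is denoted $\TExt^i_R(M,N)$. For $i>0$ it agrees with $\Ext^i_R(M,N)$, while $\TExt^{-i-1}_R(M,N)\cong\Tor_i^R(M^*,N)$.

If $\ell$ is the length of $R$, then $\beta_{i+1}^R(M)\le\ell\beta_i^R(M)$. To prove exponential growth it therefore suffices to give a lower bound.
\end{chunk}

\begin{chunk}
\label{small}
Let $R$ be Gorenstein with $\codim R\le4$. Then $R$ satisfies \ee\ by \cite{S}. By \cite[1.6]{JS2}, the Betti and Bass sequences of an $R$-module either both have exponential growth, or both have polynomial growth of the same degree.
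\end{chunk}

\begin{chunk}
\label{eleven}
Every Gorenstein ring $R$ of multiplicity at most $11$ satisfies \ee.

Indeed, by \ref{small} we may assume $\codim R\ge5$. Suppose $\widehat R=Q/(f)$, with $f$ a regular element in the square of the maximal ideal of $Q$. Then $Q$ is Gorenstein of codimension at least $4$, so its multiplicity is at least $6$, and that of $R$ is at least $12$. Hence $\widehat R$ has no embedded deformation. For such $R$, \cite[Theorem B(3)]{LM} states that $\Ext^i_R(M,N)=0$ for $i\gg0$ forces $M$ to have finite projective dimension or $N$ to have finite injective dimension. Over a Gorenstein ring this implies \ee.
\end{chunk}

The counting argument in the next proof is well known; see \cite{L} for a recent use of finiteness of this kind.

\begin{proposition}
\label{finite}
Let $R$ be Gorenstein, with $k$ algebraic over a finite field. If the Betti sequence of $M$ is bounded, then so is its Bass sequence. If moreover $R$ is Artinian and $M$ has no free summand, then $M$ has a periodic complete resolution.
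\end{proposition}

\begin{proof}
Passing to a high syzygy of $M$ and reducing modulo a maximal regular sequence changes the two sequences only by shifts and in finitely many terms; see \cite[1.1, 1.2]{JS2}. It is thus enough to prove the last assertion.

By Cohen's theorem $R$ is a quotient of a polynomial ring over a ring $W_n(k)$ of truncated Witt vectors, by an ideal containing a power of each variable. The ring $W_n(k)$ is the union of the rings $W_n(k')$, for the finite subfields $k'$ of $k$, and it is flat over each of them. Choose $k'$ so that the equations of $R$ and a presentation of $M$ have coefficients in $W_n(k')$. This gives a finite local ring $R'$, a flat local map $R'\to R$, and an $R'$-module $M'$ with $M\cong M'\otimes_{R'}R$.

The syzygies of $M'$ have bounded cardinality, so two of them are isomorphic, and the same then holds for $M$. Over $R$, a module without free summands is determined by its first syzygy. Hence $M$ is isomorphic to one of its higher syzygies, and splicing gives a periodic complete resolution.
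\end{proof}

We write $\Po_M(t)=\sum_i\beta_i^R(M)t^i$. The use of a common denominator for these series to control the vanishing of Tor follows \cite{S}.

\begin{lemma}
\label{poles}
Let $R$ be Artinian, and let $g\in\mathbb Z[t]$ satisfy $g\Po_M\in\mathbb Z[t]$ for all $M$. Assume that $g$ has a single root $\rho$ in the interval $(0,1)$, that this root is simple, and that $1$ is not a multiple root.
\begin{enumerate}[\quad\rm(1)]
\item Each Betti sequence is bounded or has exponential growth. If $g(1)\ne0$, then only free modules have bounded Betti sequences.
\item If $\Tor_i^R(M,N)=0$ for $i\gg0$, then $M$ or $N$ has bounded Betti sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Assume that $M$ is not free. Its Betti numbers are positive integers, so by Pringsheim's theorem the radius of convergence of $\Po_M$ is a pole lying in $(0,1]$.

If the radius is $1$, then $g(1)=0$ and the pole at $1$ is simple. Since $|\Po_M(z)|\le\Po_M(|z|)$ for $|z|<1$, all poles on the unit circle are simple, and so the Betti numbers are bounded.

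Otherwise the radius is $\rho$. Multiplying $\Po_M$ by the polynomial $g(t)/(1-t/\rho)$, of degree $m$ say, shows that a fixed linear combination of $\beta_i^R(M),\dots,\beta_{i+m}^R(M)$ equals $\rho^{-i}$ for $i\gg0$. Each of these numbers is at most $\ell^m\beta_i^R(M)$, where $\ell$ is the length of $R$. The growth is therefore exponential.

(2) After replacing $M$ by a syzygy we have $\Tor_i^R(M,N)=0$ for all $i>0$, so $\Po_M\Po_N=\Po_{M\otimes N}$. The right side does not have a double pole at $\rho$. Thus one of the factors has no pole there, and its coefficients are bounded.
\end{proof}

\begin{chunk}
\label{dual}
Let $V$ be a $k$-vector space with a fixed basis of $e$ elements, and let $\phi\colon\Sym^sV\to k$ be a nonzero linear map. Extend $\phi$ by zero to $\Sym V$, and set
$$
R_\phi=\Sym V/\{f\mid \phi(fg)=0\text{ for all }g\in\Sym V\}\,.
$$
For $R=R_\phi$ the pairings $R_i\times R_{s-i}\to k$ given by $(f,g)\mapsto\phi(fg)$ are perfect, so $R$ is Gorenstein of socle degree $s$. Every standard graded Artinian Gorenstein algebra has this form. We call $\phi$ and $R_\phi$ {\it generic} if the values of $\phi$ on the monomials of degree $s$ are algebraically independent over the prime field.

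The algebra is {\it compressed} if $R_i=\Sym^iV$ for all $i\le s/2$. This means that certain matrices whose entries are values of $\phi$ have maximal rank. Compressed algebras exist over algebraically closed fields \cite{I}, hence generic algebras are compressed.
\end{chunk}

\begin{proof}[Proof of Theorem {\rm B(2)}]
By \ref{small} we may assume $e\ge5$ and $s\ne3$. Let $\beta_0,\dots,\beta_e$ be the Betti numbers of $R$ over $\Sym V$. As $R$ is compressed, the Main Theorem of \cite{RS} says that $g\Po_M$ is a polynomial for every $M$, where
$$
g(t)=1-\sum_{i=1}^{e-1}\beta_it^{i+1}+t^{e+2}\,.
$$
By Descartes' rule $g$ has at most two positive roots, counted with multiplicity. Since $g(1)<0$, one lies on each side of $1$, and Lemma \ref{poles} applies. For non-free $M$, the Betti numbers of both $M$ and $M^*$ grow exponentially. If $\Ext^i_R(M,N)=0$ for $i\gg0$, then $\Tor_i^R(N^*,M)=0$ for $i\gg0$, so $M$ or $N$ is free. This gives \ee.
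\end{proof}

\begin{chunk}
\label{ezd}
Let $R$ be Gorenstein with $\fm^4=0$ and $\codim R=e\ge3$, and assume that some nonzero element of $\fm$ has a principal annihilator. The main theorem of \cite{HS} states that $R$ is Koszul and that $(1-et+et^2-t^3)\Po_M$ is a polynomial for every $M$.
\end{chunk}

\begin{proposition}
\label{finiteee}
If $R$ is as in {\rm\ref{ezd}} and $k$ is algebraic over a finite field, then $R$ satisfies \ee.
\end{proposition}

\begin{proof}
We may assume $e\ge5$, so Lemma \ref{poles} applies with $g=(1-t)(1-(e-1)t+t^2)$. Suppose $\Ext^i_R(M,N)=0$ for $i\gg0$, where $M$ and $N$ have no free summands. Then $M$ or $N^*$ has bounded Betti numbers. By \ref{matlis} we may replace $(M,N)$ by $(N^*,M^*)$, so assume that $M$ does. By Proposition \ref{finite} the modules $\TExt^i_R(M,N)$ are periodic in $i$, hence they all vanish. Now \ref{matlis} gives $\Ext^i_R(N,M)=0$ for $i>0$.
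\end{proof}

\section{Asymmetric growth in codimension at least five}

Fix an integer $e\ge5$. We first describe the ring and the matrices, and then prove a criterion for asymmetry that will be used again in Section 4.

\begin{chunk}
\label{define}
Let $k$ be any field, and let $V$ have basis $a,b,x,y,w,z_6,\dots,z_e$. Define $\phi\colon\Sym^3V\to k$ to be $1$ on the monomials
$$
a^2b,\quad b^3,\quad xy^2,\quad axw,\quad byw,\qquad
az_j^2,\quad bz_j^2,\quad yz_j^2\quad(6\le j\le e)
$$
and $0$ on all others.
\end{chunk}

\begin{proposition}
\label{ring}
The Gorenstein algebra $R_\phi$ has the following properties.
\begin{enumerate}[\quad\rm(1)]
\item Its Hilbert series is $1+et+et^2+t^3$.
\item One has $x^2=ay=bx=0$, \ $a^2=b^2$, and $ax=by$.
\item The annihilator of $a$ is generated by $y$.
\end{enumerate}
\end{proposition}

The proof is given in the Appendix.

\begin{chunk}
\label{chain}
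Let $R$ be any standard graded Gorenstein $k$-algebra with Hilbert series $1+et+et^2+t^3$. For a $2\times2$ matrix $d$ with entries in $R_1$, set
$$
\kappa(d)=\rank_k\Ker\big(d\colon R_1^2\to R_2^2\big)\,.
$$
The maps $d\colon R_i^2\to R_{i+1}^2$ and $d\tr\colon R_{2-i}^2\to R_{3-i}^2$ are dual to each other. Hence $\kappa(d\tr)=\kappa(d)$, and $d\colon R_2^2\to R_3^2$ is onto when the rows of $d$ are linearly independent over $k$.

We call a sequence $\{d_n\}_{n\ge0}$ of such matrices a {\it one-sided chain} if:
\begin{enumerate}[\quad\rm(a)]
\item each $d_n$ has $k$-linearly independent rows and $k$-linearly independent columns;
\item $d_nd_{n+1}=0$ for all $n\ge0$;
\item $\kappa(d_0)\ge4$, and $\kappa(d_n)=2$ for all $n\ge1$.
\end{enumerate}
\end{chunk}

\begin{chunk}
\label{matrices}
Assume that $k$ is not algebraic over a finite field. Take $\alpha=2$ in characteristic zero, and take $\alpha\in k$ transcendental over the prime field otherwise. Consider the Chebyshev recurrence
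$$
u_0=0\,,\qquad u_1=1\,,\qquad u_{n+1}=\alpha u_n-u_{n-1}\,.
$$
For $n\ge1$ one has $u_n\ne0$: in the first case $u_n=n$, and in the second $u_n$ is a monic polynomial in $\alpha$. Induction gives the classical identity
\begin{equation}
\label{cassini}
u_{n+1}^2-u_nu_{n+2}=1\,.
\end{equation}
For $n\ge1$ define nonzero scalars
$$
\xi_n=(-1)^n\frac{u_{n+1}}{u_n}\,,\qquad
\eta_n=(-1)^n\frac{u_n}{u_{n+1}}\,,\qquad
\zeta_n=\frac{(-1)^n}{u_nu_{n+1}}\,,
$$
and consider the following matrices over $R_\phi$:
$$
d_0=\begin{pmatrix}x&-y\\-b&a\end{pmatrix},\qquad
d_n=\begin{pmatrix}a+\xi_nx&-b-\zeta_ny\\ b&-a-\eta_nx\end{pmatrix}
\quad\text{for }n\ge1\,.
$$
We also need the four columns
$$
c_1=\binom ab,\qquad c_2=\binom yx,\qquad c_3=\binom x0,\qquad c_4=\binom ba\,.
$$
\end{chunk}

\begin{proposition}
\label{example}
The matrices in {\rm\ref{matrices}} form a one-sided chain over $R_\phi$.
\end{proposition}

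\begin{proof}
Condition (a) is clear. By \ref{ring}(2), the matrix $d_0$ annihilates the independent columns $c_1,\dots,c_4$, so $\kappa(d_0)\ge4$. Since $\eta_1=\zeta_1$, the columns of $d_1$ are
\begin{equation}
\label{columns}
c_1+\xi_1c_3\quad\text{and}\quad -c_4-\zeta_1c_2\,,
\end{equation}
and hence $d_0d_1=0$. For $n\ge1$ the relations \ref{ring}(2) give
$$
d_nd_{n+1}=\begin{pmatrix}
(\xi_n+\xi_{n+1}-\zeta_n)\,ax&(\zeta_n\eta_{n+1}-\xi_n\zeta_{n+1})\,xy\\
0&(\eta_n+\eta_{n+1}-\zeta_{n+1})\,ax
\end{pmatrix}.
$$
The diagonal entries vanish by \eqref{cassini}, and both $\zeta_n\eta_{n+1}$ and $\xi_n\zeta_{n+1}$ equal $-1/(u_nu_{n+2})$. This proves (b), and with it $\kappa(d_n)\ge2$. Lemma \ref{kernel} gives $\kappa(d_n)\le2$ for $n\ge1$.
\end{proof}

\begin{theorem}
\label{growth}
Let $R$ be as in {\rm\ref{chain}}, let $\{d_n\}_{n\ge0}$ be a one-sided chain, and set $M=\Coker d_1$.
\begin{enumerate}[\quad\rm(1)]
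\item The complex $\bd F\colon\ \cdots\to R^2\xra{d_2}R^2\xra{d_1}R^2$ is a minimal free resolution of $M$.
\item One has $\mu^i_R(M)\ge2^{i+1}$ for all $i\ge0$.
\end{enumerate}
Thus the ranks in the minimal complete resolution of $M$ are constant in one direction and grow exponentially in the other.
\end{theorem}

Part (2) rests on the next lemma. The inequality in its proof is of Golod--Shafarevich type; compare \cite[2.2]{GP}. What matters here is to apply it to the linear strand alone.

\begin{lemma}
\label{strand}
The module $M^*$ has a minimal graded free resolution $\bd G$ in which $G_i$ is generated in degrees at least $i$, and the number $l_i$ of its generators of degree $i$ satisfies
$$
l_0=2\quad\text{and}\quad l_i\ge2l_{i-1}\quad\text{for all }i\ge1\,.
$$
\end{lemma}

\begin{proof}
Identify $M^*$ with the kernel of $d_1\tr\colon R(1)^2\to R(2)^2$. It vanishes in negative degrees, because the rows of $d_1$ are independent. So in its minimal graded free resolution $(\bd G,\partial)$ the module $G_i$ is generated in degrees at least $i$. By minimality, $(\Ker\partial_i)_{i+1}$ lies in $(\fm G_i)_{i+1}=R_1^{l_i}$ and has rank $l_{i+1}$; here $\partial_0$ denotes the augmentation.

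The component of $M^*$ of degree $0$ has rank $\kappa(d_1\tr)=2$. As $d_1\tr d_0\tr=0$, the columns of $d_0\tr$ form a basis of it. Thus $l_0=2$ and $l_1=\kappa(d_0\tr)\ge4$.

For $i\ge1$, the map $\partial_i$ sends the generators of degree $i$ into $R_1^{l_{i-1}}$, so it sends $R_1^{l_i}$ into $R_2^{l_{i-1}}$. Counting ranks gives
$$
l_{i+1}\ge e\,l_i-e\,l_{i-1}\,.
$$
If $l_i\ge2l_{i-1}$, then the right side is at least $el_i/2\ge2l_i$, and induction applies.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{growth}}]
(1) For $n\ge1$, the restrictions of $d_n$ to $R_0^2$, $R_1^2$ and $R_2^2$ have ranks $2$, $2e-2$ and $2$. So $\Ima d_n$ has rank $2e+2$, which is half of $\rank_kR^2$. The inclusion $\Ima d_{n+1}\subseteq\Ker d_n$ is therefore an equality.

(2) By \ref{matlis} and the lemma, $\mu^i_R(M)=\beta_i^R(M^*)\ge l_i\ge2^{i+1}$.
\end{proof}

\section{One-sided vanishing of Ext}

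Let $R$, $\{d_n\}$ and $M$ be as in Theorem \ref{growth}.

\begin{chunk}
\label{test}
For a nonzero linear map $\lambda\colon R_1\to k$, set $N_\lambda=R/(\Ker\lambda+\fm^2)$. This is the ring $k[\varepsilon]/(\varepsilon^2)$, on which $p\in R_1$ acts as $\lambda(p)\varepsilon$. Every module of length $2$ is isomorphic to $k^2$ or to some $N_\lambda$. We write $\lambda(d)$ for the scalar matrix obtained by applying $\lambda$ to the entries of $d$.
\end{chunk}

\begin{theorem}
\label{ext}
The following hold for all $i>0$.
\begin{enumerate}[\quad\rm(1)]
\item If $\lambda(d_n)$ is invertible for every $n\ge1$, then $\Ext^i_R(M,N_\lambda)=0$.
\item If $N$ is any module of length $2$, then $\rank_k\Ext^i_R(N,M)\ge2^i$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The differentials of $\Hom_R(\bd F,N_\lambda)$ are the maps $\varepsilon\lambda(d_n)\tr$ on $N_\lambda^2$. Each has kernel and image equal to $\varepsilon N_\lambda^2$.

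(2) By \ref{test} we can grade $N=N_0\oplus N_1$ with $\rank_kN_0\ge1\ge\rank_kN_1$. Let $\bd G$ be as in Lemma \ref{strand}. Since $G_{i+1}\otimes_RN$ is zero in degree $i$, the component of $\Tor_i^R(M^*,N)$ of degree $i$ is the kernel of a linear map $N_0^{l_i}\to N_1^{l_{i-1}}$. Its rank is at least $l_i-l_{i-1}\ge l_{i-1}\ge2^i$. Now use \ref{matlis}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm A}]
It is clear that (iii) implies (i), and (i) implies (ii) by \ref{small} and Proposition \ref{finite}. Assume (ii), take the chain of Proposition \ref{example}, and let $\lambda(p)$ be the coefficient of $a$ in $p$. For $n\ge1$ the matrix $\lambda(d_n)$ is diagonal with entries $1$ and $-1$. Theorems \ref{growth} and \ref{ext} give (iii), with $N=N_\lambda$.
\end{proof}

\begin{remark}
The ring $R_\phi$ is defined over every field; the parameter $\alpha$ enters only in the module. By Propositions \ref{ring}(3) and \ref{finiteee}, and the proof just given, $R_\phi$ satisfies \ee\ if and only if $k$ is algebraic over a finite field.

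For such fields two questions are not answered here. We do not know whether some other Gorenstein ring fails \ee, nor whether a module can have unbounded Betti numbers of polynomial growth and Bass numbers of exponential growth.
\end{remark}

\section{Asymmetry over generic algebras}

We show that the chain of Section 2 survives every deformation of $\phi$. The delicate point is the inequality $\kappa(d_0)\ge4$, which is a closed condition. It comes from the following fact: $d_0$ is the adjugate of the matrix $(c_1\ c_2)$, and the minors $\det(c_i\ c_j)$ vanish in $R_\phi$ for all $ij$ in the set
$$
J=\{12,\,13,\,14,\,23,\,24\}\,.
$$
We deform these five equations.

\begin{proposition}
\label{lift}
Let $(A,\fn,k_0)$ be a Henselian local subring of a field $k$, with $k_0$ not algebraic over a finite field. Let $\psi\colon\Sym^3V\to k$ take values in $A$ on the monomials, and assume that it reduces modulo $\fn$ to the map $\phi$ of {\rm\ref{define}} over $k_0$.

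Then $R_\psi$ has Hilbert series $1+et+et^2+t^3$, and it has a one-sided chain $\{D_n\}_{n\ge0}$ with $\lambda(D_n)$ invertible for all $n\ge1$, where $\lambda$ is the coefficient of $a$.
\end{proposition}

\begin{proof}
Let $U\subseteq V$ be the free $A$-module on the given basis, and set $U'=\Hom_A(U,A)$. For $p,q\in U$, let $pq\in U'$ denote the map $v\mapsto\psi(pqv)$. Modulo $\fn$, this product is the multiplication of linear forms in $R_\phi$. By Nakayama's lemma the products span $U'$. Hence $R_\psi$ has the stated Hilbert series, and extending scalars to $k$ gives the multiplication of linear forms in $R_\psi$.

\smallskip
{\it Step 1. The columns $c_1,\dots,c_4$ lift to $C_1,\dots,C_4\in U^2$ with $\det(C_i\ C_j)=0$ in $U'$ for all $ij\in J$.}

Set $E=(U')^J$, a free module of rank $5e$. For $C=(C_1,\dots,C_4)\in(U^2)^4$, let $\Delta(C)\in E$ be the family of these five minors. Define a linear map $\Sigma_C\colon E\to A^2\oplus A^2$ by
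$$
\Sigma_C\big((f_{ij})\big)=\big(f_{2j}(C_1)-f_{1j}(C_2)+f_{12}(C_j)\big)_{j=3,4}\,,
$$
where an element of $U'$ is applied to a column entry by entry. Over any commutative ring, columns of length two satisfy
$$
\det(C_2\ C_j)\,C_1-\det(C_1\ C_j)\,C_2+\det(C_1\ C_2)\,C_j=0\,.
$$
Applying $\psi$ gives the polynomial identity $\Sigma_C\Delta(C)=0$.

Now work modulo $\fn$ at the point $c=(c_1,\dots,c_4)$, where $\Delta(c)=0$. The map $\Sigma_c$ is onto, because the entries of $c_1$ are independent. Differentiating the identity shows that the derivative $\Theta$ of $\Delta$ at $c$ has image in $\Ker\Sigma_c$. By Lemma \ref{tangent} the cokernel of $\Theta$ has rank at most $4$. Thus $\Ima\Theta=\Ker\Sigma_c$.

Choose a linear map $\pi\colon E\to A^{5e-4}$ such that $(\pi,\Sigma_c)$ is bijective modulo $\fn$. Then $\pi\Theta$ is onto, so the $5e-4$ equations $\pi\Delta(C)=0$ have a Jacobian of full rank at $c$. Since $A$ is Henselian, they have a solution $C$ lifting $c$. The map $(\pi,\Sigma_C)\colon E\to A^{5e}$ is bijective and annihilates $\Delta(C)$, so $\Delta(C)=0$.

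\smallskip
{\it Step 2. The matrices $d_n$ lift to matrices $D_n$ over $U$ with $D_nD_{n+1}=0$.}

Let $D_0$ be the adjugate of $(C_1\ C_2)$. The entries of $D_0C_j$ are $\det(C_j\ C_2)$ and $\det(C_1\ C_j)$, so $D_0C_j=0$ for $j=1,\dots,4$. Define $D_1$ by \eqref{columns}, using the $C_j$ and any lifts of $\xi_1$ and $\zeta_1$. Then $D_0D_1=0$.

Suppose that $n\ge1$ and that lifts with $D_{n-1}D_n=0$ have been found. We then have a complex of free $A$-modules
$$
U^2\xra{\ D_n\ }(U')^2\xra{D_{n-1}}A^2\to0\,,
$$
in which the entries of $D_{n-1}$ act by evaluation. Modulo $\fn$ the second map is onto and the first has rank $2e-2$, by \ref{chain}. By Nakayama's lemma the complex is split exact. The kernel of $D_n$ on $U^2$ is therefore free of rank $2$, and its formation commutes with base change. In particular, the columns of $d_{n+1}$ lift to this kernel, which defines $D_{n+1}$. Also, $\kappa(D_n)=2$ over $R_\psi$.

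\smallskip
Finally, vectors over $A$ that are linearly independent modulo $\fn$ are linearly independent over $k$. Applied to $C_1,\dots,C_4$, this gives $\kappa(D_0)\ge4$. It also gives condition \ref{chain}(a), and the invertibility of $\lambda(D_n)$ for $n\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm B(1)}]
Write $R=R_\theta$ with $\theta$ generic, and name the basis of $V$ as in \ref{define}. Set $\sigma=\theta(b^3)$ and $\psi=\theta/\sigma$, so that $R=R_\psi$ and $\psi(b^3)=1=\phi(b^3)$. For every other cubic monomial $m$, set $t_m=\psi(m)-\phi(m)$. The elements $\sigma$ and $t_m$ are algebraically independent over the prime field $\mathbb F$.

The field $k_0=\mathbb F(\sigma)$ is not algebraic over a finite field. Let $B\subseteq k$ be the localization of the polynomial ring $k_0[\{t_m\}]$ at the ideal generated by the $t_m$, and let $A$ be the Henselization of $B$. It is a regular local ring with residue field $k_0$, and its fraction field is algebraic over that of $B$. As $k$ is algebraically closed, the inclusion $B\subseteq k$ extends to an embedding of $A$. Now apply Proposition \ref{lift}, followed by Theorems \ref{growth} and \ref{ext}.
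\end{proof}

\appendix
\section{}

Here $R=R_\phi$ is the algebra of \ref{define}. We prove Proposition \ref{ring} and the two lemmas used above.

\begin{chunk}
\label{table}
An element $f\in R_2$ is determined by its {\it coordinates}
$$
[\,\phi(fa),\ \phi(fb),\ \phi(fx),\ \phi(fy),\ \phi(fw)\,;\ \phi(fz_j)\,]\,,
$$
where the last entry stands for one coordinate for each $j$ with $6\le j\le e$. For $p=p_aa+p_bb+p_xx+p_yy+p_ww+\sum_jp_jz_j$, the definition of $\phi$ gives the following table of coordinates.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccccc|c}
 &$a$&$b$&$x$&$y$&$w$&$z_j$\\
\hline
$ap$&$p_b$&$p_a$&$p_w$&$0$&$p_x$&$p_j$\\
$bp$&$p_a$&$p_b$&$0$&$p_w$&$p_y$&$p_j$\\
$xp$&$p_w$&$0$&$0$&$p_y$&$p_a$&$0$\\
$yp$&$0$&$p_w$&$p_y$&$p_x$&$p_b$&$p_j$
\end{tabular}
\end{center}
\end{chunk}

\begin{proof}[Proof of Proposition {\rm\ref{ring}}]
By the table, $ap=bp=0$ forces $p=0$. So $R_1=V$, and (1) follows by duality. The relations in (2) are read off the table. It also shows that multiplication by $a$ on $R_1$ has kernel $ky$, and that multiplication by $y$ has kernel $ka$. Hence $aR$ and $yR$ both have length $e+1$, half that of $R$, and (3) follows.
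\end{proof}

By \ref{ezd} the algebra $R$ is Koszul, so it is defined by quadrics. For $e=5$ these form a space of rank $10$, with the basis listed in the introduction.

\begin{lemma}
\label{kernel}
If $\xi,\eta,\zeta\in k$ are nonzero and
$d=\left(\begin{smallmatrix}a+\xi x&-b-\zeta y\\ b&-a-\eta x\end{smallmatrix}\right)$,
then $\kappa(d)\le2$.
\end{lemma}

\begin{proof}
Suppose that $d$ annihilates the column with entries $p,q\in R_1$. Then the first two of the following elements are equal, and so are the last two:
\begin{align*}
bp&=[\,p_a,\ p_b,\ 0,\ p_w,\ p_y\,;\ p_j\,]\,,\\
(a+\eta x)q&=[\,q_b+\eta q_w,\ q_a,\ q_w,\ \eta q_y,\ q_x+\eta q_a\,;\ q_j\,]\,,\\
(a+\xi x)p&=[\,p_b+\xi p_w,\ p_a,\ p_w,\ \xi p_y,\ p_x+\xi p_a\,;\ p_j\,]\,,\\
(b+\zeta y)q&=[\,q_a,\ q_b+\zeta q_w,\ \zeta q_y,\ q_w+\zeta q_x,\ q_y+\zeta q_b\,;\ (1+\zeta)q_j\,]\,.
\end{align*}
The first equality gives
$$
q_w=0\,,\quad q_b=p_a\,,\quad q_a=p_b\,,\quad q_j=p_j\,,\quad \eta p_b=p_y-q_x\,.
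$$
The second then gives
$$
p_w=q_y=0\,,\quad p_j=0\,,\quad \zeta q_x=\xi p_y\,,\quad p_x=(\zeta-\xi)p_a\,.
$$
Thus $p$ and $q$ are determined by $p_a$ and $p_y$.
\end{proof}

\begin{lemma}
\label{tangent}
Let $c_1,\dots,c_4$ be as in {\rm\ref{matrices}}, and set $J=\{12,13,14,23,24\}$. The cokernel of the map
$$
\Theta\colon(R_1^2)^4\to R_2^J\,,\qquad
(\delta_1,\dots,\delta_4)\mapsto\big(\det(\delta_i\ c_j)+\det(c_i\ \delta_j)\big)_{ij\in J}
$$
has rank at most $4$.
\end{lemma}

\begin{proof}
A linear form on $R_2^J$ is given by $(f_{ij})\mapsto\sum_{ij\in J}\phi(h_{ij}f_{ij})$ for unique $h_{ij}\in R_1$. Extend the $h_{ij}$ to an alternating $4\times4$ matrix with $h_{34}=0$. The value of the form on $\Theta(\delta_1,\dots,\delta_4)$ is then
$$
\sum_i\phi\Big(\det\Big(\delta_i\ \ \sum_jh_{ij}c_j\Big)\Big)\,.
$$
So the form vanishes on $\Ima\Theta$ if and only if $\sum_jh_{ij}c_j=0$ for $i=1,\dots,4$. Write
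$$
h=h_{12}\,,\quad p=h_{13}\,,\quad q=h_{23}\,,\quad r=h_{14}\,,\quad v=h_{24}\,.
$$

The equation for $i=3$ asks for the vanishing of
\begin{align*}
ap+yq&=[\,p_b,\ p_a+q_w,\ p_w+q_y,\ q_x,\ p_x+q_b\,;\ p_j+q_j\,]\,,\\
bp+xq&=[\,p_a+q_w,\ p_b,\ 0,\ p_w+q_y,\ p_y+q_a\,;\ p_j\,]\,.
\end{align*}
The equation for $i=4$ is the same, with $(r,v)$ in place of $(p,q)$. Hence $p_b=r_b=0$ and $p_j=r_j=0$, and
$$
q=-(p_ya+p_xb+p_wy+p_aw)\,,\qquad v=-(r_ya+r_xb+r_wy+r_aw)\,.
$$
The equation for $i=1$ now asks for the vanishing of
\begin{align*}
xh+ar&=[\,h_w,\ r_a,\ r_w,\ h_y,\ h_a+r_x\,;\ 0\,]\,,\\
yh+xp+br&=[\,p_w+r_a,\ h_w,\ h_y,\ h_x+p_y+r_w,\ h_b+p_a+r_y\,;\ h_j\,]\,.
\end{align*}
This gives $r_a=r_w=p_w=0$ and $h=-r_xa-(p_a+r_y)b-p_yx$.

The equation for $i=2$ includes $bh=av$. Comparing second coordinates yields $h_b=v_a=-r_y$, so $p_a=0$. All five linear forms are therefore determined by $p_x$, $p_y$, $r_x$ and $r_y$.
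\end{proof}

\end{document}
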